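# Terao's conjecture in arbitrary rank: a bound on minimal counterexamples, and exponents at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that freeness of a hyperplane arrangement with exponents at most $d$ is decided by its intersection lattice together with its localizations of rank at most $4d^3/27+d$. For each $d$, Terao's conjecture in all ranks therefore reduces to finitely many matroids. We prove the conjecture in every rank and over every field when the exponents are at most $4$. With no bound on the exponents, we show that a minimal counterexample is never a union of two proper localizations.

## 1. Introduction

Let $\mathcal A$ be a central arrangement in $V=K^\ell$, with equations $\alpha_H$ in $S=\operatorname{Sym}V^*$. It is *free* if
$$D(\mathcal A)=\{\theta\in \operatorname{Der}_K S:\ \theta(\alpha_H)\in\alpha_HS\ \text{ for all }H\in\mathcal A\}$$
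is a free module. The degrees of a homogeneous basis are its *exponents*. Terao's conjecture says that, over a fixed field, freeness depends only on the intersection lattice. Kühne, Luber and Pokora [KLP] give small counterexamples to two strengthenings: numerical intersection data do not determine freeness, and the lattice does not determine the free resolution. We study the conjecture itself.

**Previous results.** In rank three the conjecture holds for at most 14 hyperplanes in every characteristic [BK]. Over $\mathbb C$ it holds for at most 18 hyperplanes, and for exponents $(1,d_2,d_3)$ with $d_2\le 8$ [AS]; see also [MSS]. Tsujie [Ts] found a counterexample over $\mathbb F_{121}$ with exponents $(1,13,13)$.

Much less is known in higher rank. There are combinatorial sufficient conditions for freeness, notably divisional freeness [Ab]. The conjecture holds for at most nine planes in $\mathbb P^3_{\mathbb C}$ [NP]. Tohăneanu [To] proved that free arrangements with exponents at most $2$ are supersolvable, and extended this to a single exponent $3$ in ranks four and five. To my knowledge, no bound was known for the rank of a minimal counterexample in terms of its largest exponent.

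**New results.** A *flat* is a subset $X\subseteq\mathcal A$ consisting of all the hyperplanes that contain some subspace. We regard it as an arrangement in $V$, with characteristic polynomial $\chi(X)\in\mathbb Z[t]$. Let $\mu$ be the Möbius function of the lattice of flats. Put
$$\nu_X=\prod_{Y\subseteq X\text{ flat}}\chi(Y)^{\mu(Y,X)},\qquad R(d)=\max_{1\le k\le d}\bigl(k^2(d-k)+k\bigr).$$
For $X\neq\emptyset$, the rational function $\nu_X$ depends only on the lattice. We have $d\le R(d)\le 4d^3/27+d$.

**Theorem A.** *An arrangement over any field is free with exponents at most $d$ if and only if*

1. *every flat of rank at most $R(d)$ is free with exponents at most $d$, and*
2. *$\nu_X=1$ for every flat $X$ of larger rank.*

**Theorem B.** *Let $\mathcal B$ be a free arrangement, of any rank, with exponents at most $4$. Then every arrangement with the same lattice, over a field of the same characteristic, is free.*

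The characteristic matters by Ziegler's example with exponents $(1,4,4)$ [Zi]. By [Ts], the number $4$ cannot be replaced by $13$.

As in matroid theory, call a flat *round* if it is not the union of two strictly smaller flats.

**Theorem C.** *An arrangement over any field is free if and only if every round flat is free and $\nu_X=1$ for every other flat $X$.*

**Corollary.** *Suppose $\mathcal A$ and $\mathcal B$ have the same lattice, $\mathcal B$ is free with exponents at most $d$, and $\mathcal A$ is not free. Then every minimal non-free flat of $\mathcal A$ is round, has rank at most $R(d)$, and has at most $dR(d)$ hyperplanes.*

These results do not settle the full conjecture in characteristic zero, and they add nothing in rank three.

**Method.** When the rank exceeds $d$, the logarithmic forms of a free arrangement are generated by those of its proper flats. For a minimal counterexample, the corresponding submodule still has the Hilbert series of a free module. After removing the Euler summand, it defines a vector bundle of rank $n$ on $\mathbb P^n$. We prove two splitting theorems for such bundles (Theorem 4.1 and Proposition 6.2).

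## 2. Conventions

Freeness is unaffected by field extension, so we take $K$ algebraically closed. Write $n=\ell-1$, and let $\mathfrak m$ be the irrelevant ideal of $S$. Constant derivations have degree $0$, so the Euler derivation $\theta_E$ has degree $1$.

Set $\Omega(X)=\operatorname{Hom}_S(D(X),S)$, viewed as a module of rational $1$-forms. Then $\Omega(X)\subseteq\Omega(Y)$ for $X\subseteq Y$. If $X$ is free with exponents $e_i$, then $\Omega(X)\cong\bigoplus S(e_i)$.

We use the following standard facts [OT, Chapter 4].

- For a prime $\mathfrak p$, let $\mathcal A_{\mathfrak p}=\{H:\alpha_H\in\mathfrak p\}$. This is a flat, and $D(X)_{\mathfrak p}=D(X\cap\mathcal A_{\mathfrak p})_{\mathfrak p}$. The same holds for $\Omega$.
- Flats of a free arrangement are free. Since $\Omega(X)\subseteq\Omega(\mathcal A)$, their exponents do not exceed the largest exponent of $\mathcal A$.
- If $X$ is free, then $\chi(X)=\prod(t-e_i)$ and $|X|=\sum e_i$. For any nonempty $X$, $1$ is a root of $\chi(X)$.
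- Passing to the essential arrangement in $V/\bigcap_{H\in X}H$ does not affect freeness. It removes exactly the zero exponents.

A *bundle module* is a finitely generated graded $S$-module whose sheaf on $\mathbb P^n$ is locally free. Script letters denote associated sheaves. We call $e$ the *twist* of a summand $S(e)$. The minimal free resolution $(F_\bullet,\partial)$ of a bundle module has three properties.

- Each summand of $F_{j+1}$ maps nontrivially, and only to summands of strictly larger twist.
- The Hilbert series determines the alternating number of summands of each twist.
- At each point of $\mathbb P^n$, the complex of fibres is exact in positive degrees.

## 3. Forms coming from proper flats

In this section $\mathcal A$ is essential of rank $\ell\ge2$, and all its proper flats are free with exponents at most $d$. Put
$$\Omega^{\rm loc}=\sum_{X\subsetneq\mathcal A\text{ flat}}\Omega(X)\subseteq\Omega(\mathcal A).$$
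Evaluation on $\theta_E$ sends $d\alpha_H/\alpha_H\in\Omega^{\rm loc}$ to $1$. Writing $M\subseteq\Omega_0$ for the kernels of this evaluation, we get
$$\Omega^{\rm loc}\cong S(1)\oplus M,\qquad \Omega(\mathcal A)\cong S(1)\oplus\Omega_0 .$$
Let $N=\Omega_0/M$, and let $F_\bullet$ be the minimal resolution of $M$.

**Proposition 3.1.**

1. *$N$ has finite length, and $M$ is a bundle module. All twists in $F_\bullet$ lie in $[0,d]$, and $F_0$ has no twist $0$.*
2. *$\operatorname{Hilb}(S(1)\oplus M)=-\sum_{X\subsetneq\mathcal A}\mu(X,\mathcal A)\operatorname{Hilb}\Omega(X)$. This depends only on the lattice.*
3. *The number of summands $S(1)$ in each $F_j$ depends only on the lattice and the characteristic.*
4. *$\operatorname{soc}(N)(-\ell)\cong\operatorname{Tor}_{\ell-1}(M,K)$. In particular, $N$ vanishes in degrees greater than $-\ell$.*
5. *If $M$ is free, then $\mathcal A$ is free.*

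*Proof.* We use a dual form of Yuzvinsky's lattice cohomology [Yu]. Let
$$C_j=\bigoplus_{X_0\subsetneq\dots\subsetneq X_j\subsetneq\mathcal A}\Omega(X_0),$$
summed over chains of flats, the empty flat included. Give it the simplicial differential and the augmentation $C_0\to\Omega(\mathcal A)$. It is a complex of free modules of length $\ell-1$, with twists in $[0,d]$.

Localize at $\mathfrak p\ne\mathfrak m$, and put $Y=\mathcal A_{\mathfrak p}$, a proper flat. The order-preserving map $r(X)=X\cap Y$ satisfies $r(X)\subseteq X$ and $\Omega(rX)_{\mathfrak p}=\Omega(X)_{\mathfrak p}$. Hence the prism operator
$$(\omega;X_0,\dots,X_j)\mapsto\sum_i(-1)^i(\omega;rX_0,\dots,rX_i,X_i,\dots,X_j)$$
is defined, where chains with repetitions count as zero. It is a homotopy between the identity and $r$. The augmented subcomplex on the flats contained in $Y$ is contracted by appending $Y$ to each chain. So the augmented complex is exact at $\mathfrak p$, and its homology over $S$ has finite length.

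By the Peskine–Szpiro acyclicity lemma, $C_\bullet$ resolves $H_0(C_\bullet)$. This module has projective dimension at most $\ell-1$, so it has no nonzero submodule of finite length. It therefore embeds in $\Omega(\mathcal A)$. Thus $C_\bullet$ resolves $\Omega^{\rm loc}$, and $N$ has finite length.

Away from $\mathfrak m$, the module $\Omega(\mathcal A)$ is locally free because proper flats are free. The generators of twist $0$ of each $\Omega(X)$ can be taken to be constant forms. These lie in $\mathfrak m\Omega^{\rm loc}$, since $d\alpha_H=\alpha_H\cdot d\alpha_H/\alpha_H$. This proves (1). Hall's formula for $\mu$ as an alternating count of chains gives (2).

For (3), a linear map having every $\alpha_H$, $H\in X$, as an eigenvector has a single eigenvalue on each circuit of $X$. So the degree-one generators of $D(X)$ are the Euler derivations of the connected components of the matroid of $X$. Dually, $(\Omega(X)\otimes K)_{-1}$ has a basis indexed by these components, and $d\alpha_H/\alpha_H$ represents the component containing $H$. An inclusion of flats sends a component to the component containing it. Hence the complex $(C_\bullet\otimes K)_{-1}$ is given by integer matrices depending only on the lattice.

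For (4), $\Omega_0$ is reflexive, so its projective dimension is at most $\ell-2$. Therefore
$$\operatorname{Tor}_{\ell-1}(M,K)\cong\operatorname{Tor}_\ell(N,K)=\operatorname{soc}(N)(-\ell).$$
The left side lives in degrees at most $0$, and the top degree of $N$ lies in the socle.

For (5), if $M$ is free then $\operatorname{Ext}^1(N,M)=0$. So $N$ is a summand of the torsion-free module $\Omega_0$, and $N=0$. Thus $\Omega(\mathcal A)$ and its dual $D(\mathcal A)$ are free. ∎

## 4. A splitting theorem

**Theorem 4.1.** *Let $M$ be a bundle module over $S=K[x_0,\dots,x_n]$ with the Hilbert series of a free module $E$ of rank $n$. Suppose all twists in its minimal resolution lie in $[0,d]$. If $n\ge R(d)$, then $M$ is free.*

We need three lemmas. The first handles projective dimension one.

**Lemma 4.2.** *Let $\varphi:F\to G$ be a graded map of finite free $S$-modules whose cokernel has finite length. If $F\cong G\oplus E$ as graded modules and $\operatorname{rank}E\le n$, then $\varphi$ is surjective.*

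*Proof.* After cancelling summands on which $\varphi$ is an isomorphism, we may assume $\varphi(F)\subseteq\mathfrak mG$. There is still a graded surjection $\pi:F\to G$. Suppose $G\ne0$.

For each nonzero $t\in K$, the map $\varphi+t\pi$ is surjective by the graded Nakayama lemma. Regarded over $S[t]$, it therefore fails to be surjective exactly at the origin of $\mathbb A^{n+2}$. Its ideal of maximal minors has height $n+2$. But the height of a proper ideal of maximal minors is at most $\operatorname{rank}F-\operatorname{rank}G+1\le n+1$ [EN]. ∎

A line bundle $\mathcal P$ on a projective variety $Y$ is *big* if $\limsup h^0(\mathcal P^m)/m^{\dim Y}>0$. For a morphism $f:Y\to\mathbb P^n$, write $H=f^*\mathcal O(1)$.

The second lemma says that a short resolution has no very positive cycles. Its proof follows the use of big Cohen–Macaulay modules by Evans and Griffith [EG]. We need Hochster's theorem [Ho]: if a Noetherian local ring contains a field and $y$ is a system of parameters, there is a module $B\ne yB$ on which $y$ is a regular sequence.

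**Lemma 4.3.** *Let $F_\bullet$ be a graded free resolution of length $q\ge2$ of a bundle module. Let $j\ge1$, and suppose all twists of $F_{j+1}$ are at most $0$. Let $f:Y\to\mathbb P^n$ be a morphism from a projective variety with $\dim Y\ge q-1$, and let $\mathcal P$ be a big line bundle on $Y$. Then every map $\sigma:\mathcal P\to f^*\mathcal F_j$ with $\partial\sigma=0$ is zero.*

*Proof.* Write $F_j=\bigoplus S(e_i)$, and let $\sigma_i:\mathcal P\to H^{e_i}$ be the components of $\sigma$. Suppose $\sigma_1\ne0$. Whenever $\sigma_i\ne0$, the bundle $H^{e_i}$ is big. So $e_i\ge1$ for these $i$, and $f$ is generically finite onto its image. The homogeneous coordinate ring $A$ of $f(Y)$ is then a domain of dimension $r=\dim Y+1\ge q$.

Since $\mathcal P$ is big, Kodaira's lemma gives a nonzero section $\tau$ of $\mathcal P^m\otimes H^{-1}$ for some $m\ge2$. Trivialize $H$ and $\mathcal P$ at the generic point. The ring $\bigoplus_{i\ge0}H^0(Y,H^i)$, which is finite over $A$, becomes a graded subring of $K(Y)[T]$. Put
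$$z_i=\tau^{1/m}\sigma_i\,T^{e_i-1/m}\in\overline{K(Y)}[T^{1/m}].$$
Each $z_i^m$ lies in that subring. Hence $A'=A[z_1,z_2,\dots]$ is a domain, finite over $A$ and graded by $\frac1m\mathbb N$, with $A'_0=K$. The vector $z=(z_i)$ is a cycle of $F_j\otimes A'$.

Choose a homogeneous system of parameters $y_1,\dots,y_r$ of $A'$, all of the same degree $w$, with $y_1=z_1^s$ for some $s$. Then
$$w=s(e_1-1/m)<se_1.$$
Let $B$ be given by Hochster's theorem for $y$, over the localization of $A'$ at its irrelevant ideal.

We claim that $F_\bullet\otimes B$ is exact in positive degrees. Its homology there is $(y)$-power torsion, because $F_\bullet$ splits locally away from $\mathfrak m$. Suppose $i\ge1$ is the largest index with nonzero homology. That homology embeds in $C=\operatorname{coker}(F_{i+1}\otimes B\to F_i\otimes B)$. The module $C$ has a resolution of length $q-i<r$ by sums of copies of $B$. The local cohomology $H^p_{(y)}(B)$ vanishes for $p<r$, so $H^0_{(y)}(C)=0$. This contradiction proves the claim.

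Thus $z\otimes b$ is a boundary for every $b\in B$. The first row of $F_{j+1}\to F_j$ has entries of degree at least $e_1$. Hence $z_1B\subseteq\mathfrak m^{e_1}B$, and so $y_1^pB\subseteq\mathfrak m^{pse_1}B$ for all $p$.

Since $A'$ is finite over $K[y]$ and $se_1>w$, we have $\mathfrak m^{pse_1}A'\subseteq(y)^{p+1}$ for large $p$. So $y_1^pB\subseteq(y)^{p+1}B$. This is impossible: as $y$ is $B$-regular, the associated graded module of $B$ is the polynomial module over $B/yB\neq0$. ∎

The third lemma produces positive cycles.

**Lemma 4.4.** *Let $k\ge1$, let $1\le\delta_1,\dots,\delta_n\le\delta$, and assume $n\ge k^2\delta+k$. Let $U$ be a finite graded free module, and let*
$$\varphi:U\oplus S^{k+1}\longrightarrow U\oplus\bigoplus_{i=1}^nS(\delta_i)$$
*be any graded map. Then there are a $k$-dimensional projective variety $Y$, a morphism $f:Y\to\mathbb P^n$, and a line subbundle $\mathcal L\subseteq f^*(\mathcal U\oplus\mathcal O^{k+1})$ killed by $\varphi$, such that $\mathcal L\otimes H$ is big.*

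*Proof.* Let $P\to\mathbb P^n$ be the bundle of lines in $\mathcal U\oplus\mathcal O^{k+1}$, with tautological subbundle $\mathcal L$. For a map $\psi$ with the same source and target as $\varphi$, let $Z(\psi)\subseteq P$ be the scheme on which $\psi$ kills $\mathcal L$.

Take $\psi=\mathrm{id}_U\oplus\psi_0$ with $\psi_0$ general. Then $Z(\psi)$ is cut out in $\mathbb P^n\times\mathbb P^k$ by $n$ general forms of bidegrees $(\delta_i,1)$, so it has dimension $k$. By semicontinuity, $Z=Z(\varphi+t\psi)$, taken over $K(t)$, has dimension at most $k$.

Over $K(t)$ the block $U\to U$ of $\varphi+t\psi$ is invertible. Eliminating $U$ identifies $Z$ with a subscheme of $\mathbb P^n\times\mathbb P^k$ cut out by $n$ forms of bidegrees $(\delta_i,1)$. It is therefore a complete intersection, and $\mathcal L^{-1}$ becomes $L=\mathcal O(0,1)$.

Let $s_i$ be the $i$-th elementary symmetric function of $\delta_1,\dots,\delta_n$. Then $H^k\cdot Z=s_{n-k}$ and $H^{k-1}L\cdot Z=s_{n-k+1}$. We have $(n-k+1)s_{n-k+1}\le k\delta\, s_{n-k}$, so the hypothesis on $n$ gives
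$$s_{n-k}>k\,s_{n-k+1}.$$

We now use the usual proof of Siu's bigness inequality. Let $D\subset Z$ be cut out by a general section of $L$. Multiplication by a second general section gives $h^0(D,H^mL^{-i})\le h^0(D,H^m)$ for $i\ge0$. Restricting to $D$ repeatedly, we obtain
$$h^0(Z,H^mL^{-m})\ \ge\ h^0(Z,H^m)-m\,h^0(D,H^m)=\frac{s_{n-k}-k\,s_{n-k+1}}{k!}\,m^k+O(m^{k-1}).$$
The asymptotics follow by pushing $\mathcal O_Z$ and $\mathcal O_D$ forward to $\mathbb P^n$.

The closure of $Z$ in $P\times\operatorname{Spec}K[t]_{(t)}$ is flat over $K[t]_{(t)}$. Its special fibre $Z_0$ has dimension $k$ and lies in $Z(\varphi)$. By semicontinuity, $h^0(Z_0,(\mathcal L\otimes H)^m)$ grows at least like a positive multiple of $m^k$.

The sheaf $\mathcal O_{Z_0}$ has a finite filtration whose quotients are line bundles on subvarieties. One quotient, supported on $Y$ say, has the same order of growth along a subsequence. Then $\dim Y=k$. Twisting by a fixed line bundle changes $h^0$ by $O(m^{k-1})$, so $\mathcal L\otimes H$ is big on $Y$. ∎

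*Proof of Theorem 4.1.* Let $F_\bullet$ be the minimal resolution, of length $q$. Suppose $q\ge2$, and put $k=q-1$. Let $e_2$ be the largest twist in $F_2$. The largest twist strictly decreases along the resolution, so $k-1\le e_2\le d-2$.

Write $F^{>e}$ for the sum of the summands of twist greater than $e$. For $e>e_2$, comparison of Hilbert series gives
$$F_0^{>e}\cong F_1^{>e}\oplus E^{>e}.$$

We claim that $F_1$ has at most $k$ summands of each twist $e>e_2$. Otherwise put $U=F_1^{>e}(-e)$. By minimality, the differential restricts to a map
$$U\oplus S^{k+1}\to U\oplus E^{>e}(-e).$$
The twists of $E^{>e}(-e)$ lie in $[1,d-k]$. Enlarge this module to rank $n$ by adding copies of $S(1)$, with zero maps to them. Since $n\ge k^2(d-k)+k$, Lemma 4.4 applies. On a variety of dimension $q-1$, it gives a nonzero cycle
$$\mathcal L\otimes H\to f^*\mathcal F_1(1-e)$$
with $\mathcal L\otimes H$ big. All twists of $F_2(1-e)$ are at most $0$. This contradicts Lemma 4.3 and proves the claim.

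The twists of $F_1^{>e_2}$ lie in $[k,d-1]$, so this module has rank at most $k(d-k)$. A summand $S(e_2)$ of $F_2$ maps into it, by at most $k(d-k)$ forms of positive degree. Since $n-k(d-k)\ge k$, these forms vanish on a $k$-dimensional variety $Y\subseteq\mathbb P^n$. On $Y$ the summand gives a nonzero cycle $H\to\mathcal F_2(1-e_2)|_Y$. All twists of $F_3(1-e_2)$ are at most $0$, so this again contradicts Lemma 4.3.

Hence $q\le1$ and $F_0\cong F_1\oplus E$. The cokernel of $F_0^*\to F_1^*$ has finite length, so this map is surjective by Lemma 4.2. Minimality forces $F_1=0$. ∎

## 5. Proof of Theorem A

Let $X$ be a flat of rank $\ell>R(d)$ whose proper flats are free with exponents at most $d$. By induction on rank, it suffices to prove that $X$ is free with exponents at most $d$ if and only if $\nu_X=1$. Make $X$ essential and use the notation of Section 3.

Associate to a rational function $\prod(t-e)^{m_e}$ the series $\sum m_e\operatorname{Hilb}S(e)$. This is an injective homomorphism, and it sends $\chi(Y)$ to $\operatorname{Hilb}\Omega(Y)$ when $Y$ is free. By Proposition 3.1(2), it sends $\chi(X)/\nu_X$ to $\operatorname{Hilb}(S(1)\oplus M)$.

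Suppose $X$ is free with exponents at most $d$. Then $N$ vanishes in degrees below $-d$. It also vanishes in degrees above $-\ell$, by Proposition 3.1(4). Since $\ell>d$, we get $N=0$. So $S(1)\oplus M\cong\Omega(X)$, and $\nu_X=1$.

Conversely, suppose $\nu_X=1$. Then the roots of $\chi(X)$ are integers in $[0,d]$, and one of them is $1$. So $M$ has the Hilbert series of a free module of rank $n=\ell-1\ge R(d)$. By Theorem 4.1, $M$ is free. By Proposition 3.1(5), $X$ is free, and its exponents are the roots of $\chi(X)$. ∎

## 6. Exponents at most four

In this section $n\ge3$ and
$$E=S(4)^a\oplus S(3)^b\oplus S(2)^c,\qquad a+b+c=n.$$
We write total Chern classes on $\mathbb P^n$ in $\mathbb Z[h]/(h^{n+1})$. They are determined by the Hilbert polynomial. For a globally generated vector bundle, all their coefficients are nonnegative [Fu, Example 12.1.7].

**Lemma 6.1.** *Let $M$ be a bundle module with the Hilbert polynomial of $E$. Suppose all twists in its minimal resolution are at least $0$, and those of $F_0$ are at least $2$. Then $F_1$ has no twist $0$.*

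*Proof.* Suppose $F_1=F_1'\oplus S$. By minimality $F_2$ maps into $F_1'$. So $\mathcal M'=\operatorname{coker}(\mathcal F_1'\to\mathcal F_0)$ is an extension
$$0\to\mathcal O\to\mathcal M'\to\mathcal M\to0.$$
The bundle $\mathcal M'(-2)$ is globally generated, with total Chern class $(1-2h)(1+2h)^a(1+h)^b$. If $a+b<n$, the coefficient of $h^{a+b+1}$ is negative. If $a+b=n$, the coefficient of $h^n$ is $2^a(1-a-2b)<0$. Both cases are impossible. ∎

**Proposition 6.2.** *Let $M$ be a bundle module with the Hilbert series of $E$. Suppose all twists in its minimal resolution belong to $\{0,2,3,4\}$, and $F_0$ has no twist $0$. Then $M$ is free.*

*Proof.* By minimality, Lemma 6.1 and the Hilbert series, the resolution has the form
$$0\to S^z\to S(2)^x\oplus S^z\to S(3)^u\oplus S(2)^w\to F_0,$$
and $F_0$ has exactly $a$ summands $S(4)$. It contains the subcomplex
$$S^z\to S(2)^x\to S(3)^u\to S(4)^a.$$
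Exactness on fibres gives an exact sequence of vector bundles
$$0\to\mathcal O^z\to\mathcal O(2)^x\to\mathcal O(3)^u\to\mathcal Q\to0.$$
The bundle $\mathcal Q(-3)$ is globally generated, with total Chern class $(1-3h)^z(1-h)^{-x}$. Put $\gamma=c_1(\mathcal Q(-3))=x-3z\ge0$.

*Step 1: $\gamma\le n$.* Let $\mathcal J=\ker(\mathcal Q\to\mathcal O(4)^a)$. A local section of $\mathcal J$ is represented by a boundary $\partial(\xi,\eta)$ with $(\xi,\eta)\in\mathcal O(2)^x\oplus\mathcal O^z$. The component $\eta$ is well defined, and it vanishes only when the section does. So $\mathcal J$ embeds in $\mathcal O^z$, and $c_1(\mathcal J(-3))\le0$. The sheaf $(\mathcal Q/\mathcal J)(-3)$ embeds in $\mathcal O(1)^a$. Hence $\gamma\le a\le n$.

*Step 2: $z=0$.* The series
$$p(h)=\frac{1-3h}{(1-h)^3}=1-\sum_{i\ge2}(i^2-1)h^i$$
has an inverse with nonnegative coefficients. The total Chern class of $\mathcal Q(-3)$ is $p^z(1-h)^{-\gamma}$. If $z\ge1$, multiplying by $p^{1-z}$ shows that $(1-3h)(1-h)^{-\gamma-3}$ has nonnegative coefficients through degree $n$. But its coefficient of $h^n$ is
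$$\binom{\gamma+n+1}{n-1}\frac{\gamma+2-2n}{n},$$
which is negative because $\gamma\le n$ and $n\ge3$.

*Step 3: $x=0$.* Now $\mathcal Q\to\mathcal O(4)^a$ is injective on fibres. If $x>0$, then $c_n(\mathcal Q(-3))\ne0$, so $\operatorname{rank}\mathcal Q\ge n\ge a$. Hence $\mathcal Q\cong\mathcal O(4)^n$, and $(1-h)^{-x}=(1+h)^n$. The linear terms give $x=n$, and then the quadratic terms disagree.

So $F_2=0$. Lemma 4.2 gives $F_1=0$, as at the end of the proof of Theorem 4.1. ∎

*Proof of Theorem B.* Let $\mathcal A$ have the lattice of $\mathcal B$. We may assume both are essential and defined over one algebraically closed field. Use induction on the rank $\ell$.

Arrangements of rank at most two are free. In rank three there are at most nine hyperplanes, and [BK] applies. Let $\ell\ge4$. By induction all proper flats of $\mathcal A$ are free, with exponents at most $4$. Products of free arrangements are free, so we may assume the matroid is connected. Then $\mathcal B$ has exactly one exponent $1$, and $\Omega_0(\mathcal B)\cong E$ for some $a,b,c$.

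By Proposition 3.1(4), $N(\mathcal B)\cong K(4)^g$ with $0\le g\le a$, and $g=0$ unless $\ell=4$. Therefore
$$M(\mathcal B)\cong\mathfrak m(4)^g\oplus S(4)^{a-g}\oplus S(3)^b\oplus S(2)^c.$$
From now on $M$, $N$ and $\Omega_0$ refer to $\mathcal A$. If $g=0$, Proposition 3.1(1)–(3) shows that $M$ satisfies the hypotheses of Proposition 6.2. So $M$ is free, and hence so is $\mathcal A$.

It remains to treat $\ell=4$ and $1\le g\le a\le3$. The Koszul resolution of $\mathfrak m(4)$ is
$$0\to S\to S(1)^4\to S(2)^6\to S(3)^4.$$
By Proposition 3.1(1)–(3) and Lemma 6.1, the minimal resolution of $M$ therefore has the form
$$0\to S^{g+y}\to S(2)^x\oplus S(1)^{4g}\oplus S^y\to S(3)^u\oplus S(2)^w\to F_0.$$
The twists of $F_0$ lie in $\{2,3,4\}$, and twist $4$ occurs $a-g\le2$ times.

*Step 1: $u=x=0$.* Suppose $u>0$. Since $M$ is torsion-free, $M_{-4}$ has a basis $\omega_1,\omega_2$ satisfying
$$\lambda_1\omega_1=\lambda_2\omega_2$$
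with independent linear forms $\lambda_1,\lambda_2$. The space $M_{-4}$ is spanned by forms from proper flats, so we may take $\omega_1\in\Omega(X)$ for a proper flat $X$. This form has the least possible degree in the free module $\Omega(X)$. It is therefore part of a basis, and $\omega_1(\theta)=1$ for some $\theta\in D(X)$.

Put $\mathfrak p=(\lambda_2)$. If $\mathcal A_{\mathfrak p}\subseteq X$, then $\theta\in D(\mathcal A)_{\mathfrak p}$. Otherwise, choose $v\in\bigcap_{H\in X}H$ with $\lambda_2(v)=1$, and replace $\theta$ by $\theta-\theta(\lambda_2)\partial_v$. This derivation kills $\lambda_2$, so it lies in $D(\mathcal A)_{\mathfrak p}$. We still have $\omega_1(\theta)=1$, because $\partial_v\in D(X)$ and $\omega_1(\partial_v)\in S_{-4}=0$.

In both cases $\lambda_1=\lambda_2\,\omega_2(\theta)\in\lambda_2S_{\mathfrak p}$, a contradiction. So $u=0$, and minimality gives $x=0$.

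*Step 2: $y=0$.* Exactness on fibres shows that $\mathcal R=\operatorname{coker}(\mathcal O(1)^{4g}\to\mathcal O(2)^w)$ is a vector bundle. Its twist $\mathcal R(-2)$ is globally generated. On $\mathbb P^3$ its total Chern class is
$$(1-2h)^{g+y}(1-h)^{-4g}=(1+2h+2h^2)^g(1-2h)^y.$$
If $y\ge1$, multiplying by $(1-2h)^{1-y}$ shows that $(1+2h+2h^2)^g(1-2h)$ has nonnegative coefficients. But for $g=1,2,3$ its coefficient of $h^3$ is $-4,-8,-4$ respectively.

*Step 3: passing to $\Omega_0$.* Proposition 3.1(4) now gives $\operatorname{soc}N=N_{-4}\cong K^g$. So $\dim(\Omega_0)_{-4}=a\le3$. A nonzero element of $\Omega_0$ of smaller degree would have at least four independent multiples in degree $-4$. There is thus no such element, and $N\cong K(4)^g$. In particular, $\Omega_0$ has the Hilbert series of $E$.

Consider the long exact Tor sequence of $0\to M\to\Omega_0\to N\to0$. It shows that all twists in the minimal resolution of $\Omega_0$ lie in $[0,4]$, and that no generator has twist $0$.

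In degree $-1$, the only nonzero Tor groups of $N$ and $M$ are $\operatorname{Tor}_3(N,K)_{-1}$ and $\operatorname{Tor}_2(M,K)_{-1}$. Both have dimension $4g$. The connecting map between them is injective, because $\operatorname{Tor}_3(\Omega_0,K)=0$ by reflexivity. It is therefore bijective, and twist $1$ does not occur for $\Omega_0$.

Proposition 6.2 shows that $\Omega_0$ is free. Hence $\mathcal A$ is free. ∎

## 7. Unions of two flats

Suppose a flat $X$ is the union of flats $X_1$ and $X_2$, and put $X_0=X_1\cap X_2$. There is an exact sequence
$$0\to D(X)\to D(X_1)\oplus D(X_2)\xrightarrow{\ \varphi\ }D(X_0),\qquad \varphi(\theta_1,\theta_2)=\theta_1-\theta_2 .$$
Its localization at $\mathfrak p$ agrees with that of the sequence for $W=X\cap\mathcal A_{\mathfrak p}$, covered by $W\cap X_1$ and $W\cap X_2$.

**Lemma 7.1.** *If $X$ is free, then $\varphi$ is surjective.*

*Proof.* All four modules are free, so $\operatorname{coker}\varphi$ has projective dimension at most two. If it is nonzero, the Auslander–Buchsbaum formula shows that a minimal prime $\mathfrak p$ of its support has height at most two. Then $W$ has rank at most two.

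If $W$ is contained in $X_1$ or $X_2$, then $\varphi_{\mathfrak p}$ is clearly surjective. Otherwise $W$ consists of two hyperplanes $H_1,H_2$, one in each flat. Every constant derivation is the sum of one tangent to $H_1$ and one tangent to $H_2$. So $\varphi_{\mathfrak p}$ is again surjective, a contradiction. ∎

*Proof of Theorem C.* Let $X=X_1\cup X_2$ with both $X_i$ strictly smaller than $X$. Möbius inversion gives $\chi(Z)=\prod_{Y\subseteq Z}\nu_Y$ for every flat $Z$. Therefore
$$\frac{\chi(X)\,\chi(X_0)}{\chi(X_1)\,\chi(X_2)}=\prod_{\substack{Y\subseteq X\\ Y\not\subseteq X_1,\ Y\not\subseteq X_2}}\nu_Y. \tag{$*$}$$
No flat $Y$ in this product is round, since $Y=(Y\cap X_1)\cup(Y\cap X_2)$.

Suppose the arrangement is free. Then all its flats are free, and Lemma 7.1 gives
$$D(X_1)\oplus D(X_2)\cong D(X)\oplus D(X_0).$$
So the left side of $(*)$ is $1$. By induction on rank, all factors on the right other than $\nu_X$ equal $1$. Hence $\nu_X=1$.

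Conversely, assume the two conditions. We prove by induction on rank that every flat $X$ is free. Only a non-round flat $X=X_1\cup X_2$ needs an argument. Make $X$ essential, of rank $n+1$. Its proper flats are free, so Lemma 7.1 shows that $\operatorname{coker}\varphi$ has finite length.

For $H\in X_1$, the functional $(\theta_1,\theta_2)\mapsto\theta_1(\alpha_H)/\alpha_H$ sends $(\theta_E,\theta_E)$ to $1$. Hence
$$D(X_1)\oplus D(X_2)=S(-1)\oplus F,$$
where $F$ is free and $\varphi$ kills the first summand. By $(*)$,
$$\frac{\chi(X_1)\chi(X_2)}{t-1}=\chi(X_0)\cdot\frac{\chi(X)}{t-1}.$$
The last factor is a polynomial of degree $n$. Comparing roots gives $F\cong D(X_0)\oplus E'$ with $E'$ free of rank $n$. By Lemma 4.2, $\varphi$ is surjective. Its kernel $D(X)$ is a graded summand of a free module, so it is free. ∎

*Proof of the Corollary.* Let $X$ be a minimal non-free flat of $\mathcal A$. The corresponding flat of $\mathcal B$ is free with exponents at most $d$. So $X$ satisfies the lattice conditions of Theorems A and C, and its proper flats are free with exponents at most $d$. By those theorems, $X$ must be round and of rank at most $R(d)$. Finally, $|X|$ is the sum of the exponents of the corresponding flat of $\mathcal B$, so $|X|\le dR(d)$. ∎
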